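\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L^\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{Averaging for fully nonlinear elliptic equations\\ with large Hamiltonian drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Freidlin--Wentzell averaging principle for fully nonlinear
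second-order equations in the plane with drift $\ep^{-1}(H_{x_2},-H_{x_1})$.
The operator may be nonconvex and degenerate elliptic, and $H$ may have any
finite number of saddles, degenerate or not. The limit solves ordinary
differential equations on the Reeb graph of $H$. At the vertices, Kirchhoff's
law is replaced by a nonlinear law, which is determined by a parabolic problem
along the separatrices. We also find a transition that does not occur in the
linear theory. A saddle of order $k$ imposes an obstacle at its vertex when an
anomalous exponent of Barenblatt's equation is smaller than $1-4/k$, and imposes
none when the exponent is larger.

\textit{Key Words and Phrases.} Averaging, Fully nonlinear elliptic equations,
Large drift, Graphs, Gluing conditions.

2020 \textit{Mathematics Subject Classification Numbers.} 35B25, 35J60, 49L25, 60J60.
\end{abstract}

\section{Introduction}

The subject of this paper is the limit, as $\ep\to0+$, of the Dirichlet problem
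\begin{equation}\label{Pep}
\begin{cases}
\lambda u^\ep-\dfrac{b\cdot Du^\ep}{\ep}+F(x,Du^\ep,D^2u^\ep)=0&\text{ in }\Omega,\\
u^\ep=g^\ep&\text{ on }\partial\Omega.
\end{cases}\tag{$\mathrm P^\ep$}
\end{equation}
Here $\lambda>0$, the operator $F$ is degenerate elliptic,
$b=(H_{x_2},-H_{x_1})$ for a function $H:\R^2\to\R$, and the domain
$\Omega\subset\R^2$ is bounded by periodic orbits of $\dot X=b(X)$.

Problem \eqref{Pep} governs the value of a control problem, or of a game, for
\[
dX=\big(\ep^{-1}b(X)+f(X,a)\big)\,dt+\sigma(X,a)\,dW,
\]
where the control $a$ acts on both the drift and the noise. The state goes
quickly around the level curves of $H$ and slowly across them. One therefore
expects a limiting problem on the graph $\Gamma$ whose points are these curves.
The main question is which condition holds at the vertices.

For linear $F$ the answer is a linear Kirchhoff law. This was proved by Freidlin
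and Wentzell \cite{FW} for Brownian noise, by Freidlin and Weber \cite{FWe} for a
degenerate noise, and by Ishii and Souganidis \cite{IS} for a general class of
degenerate linear operators. For first-order equations, Kumagai proved
convergence in the convex case, first for a nondegenerate saddle \cite{K1} and
then for a degenerate one \cite{K2}. Ishii and Kumagai \cite{IK} relaxed the
convexity. They name the second-order problem \eqref{Pep} as their primary
interest, but restrict themselves to first order. To our knowledge the
second-order problem has remained open.

Theorem \ref{main} solves it for Lipschitz operators, including those of Bellman
and Isaacs type, under a weak ellipticity assumption. It has three main features.
\begin{itemize}
\item For every Morse Hamiltonian, and more generally if all saddles have order
at most four, $u^\ep$ converges uniformly. The outgoing derivatives $p_i$ of the
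limit at a saddle vertex satisfy $K(p_1,\dots,p_N)=0$, where $K$ is a strictly
increasing, positively homogeneous function.
\item If the control does not act on the noise, $K=0$ is the
Freidlin--Wentzell law. In general $K$ is not linear, already for Pucci's
operators and a double well.
\item A saddle of order $k\ge5$ can trap the state, even when $F$ is uniformly
elliptic. The vertex condition is then an obstacle condition. We identify the
threshold exactly.
\end{itemize}

Here is a heuristic explanation of the threshold. In a unit of time the state
makes about $\ep^{-1/2}$ turns in the layer $|H|\lesssim\sqrt\ep$ around a
separatrix $\{H=0\}$. By modulating the noise, a controller can arrive at the
saddle with $|H|\lesssim\ep$ with probability $\ep^{\alpha/2}$ per turn. The
exponent $\alpha$ equals one without control, but can be smaller with it; compare
Armstrong and Zeitouni \cite{AZ}. Such an arrival causes a delay $\ep^{2/k}$. The
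total delay $\ep^{(\alpha-1)/2+2/k}$ is large precisely when $\alpha<1-4/k$.

Several ideas come from related problems. For linear equations, the parabolic
layer along separatrices goes back to Childress \cite{C}, and Sowers \cite{So}
showed that its solvability encodes the gluing condition. Truncated cell problems
were used to find junction conditions in \cite{AT,GIM}. Second-order equations on
networks with a prescribed nonlinear Kirchhoff condition are studied in
\cite{BLT}. Inside the edges we use Evans' perturbed test functions \cite{E}, as
in \cite{IS,K2}.

The difficulty is that a nonlinear equation has no invariant measure from which
to read off the gluing law, and we have no regularity estimate uniform in $\ep$.
We take one-sided blow-ups of $u^\ep$ at the scale $\sqrt\ep$, and compare them by
a Liouville theorem on a surface built from the separatrices. Barriers made of
self-similar functions decide whether such a blow-up survives the passage through
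a saddle.

Section 2 contains the assumptions and the main result. Section 3 treats the
limiting problem, and Section 4 proves convergence. Section 5 examines the vertex
condition in special cases.

\subsection*{Notation}
We write $r^\pm=\max\{\pm r,0\}$, $\one=(1,\dots,1)$ and $n=DH/|DH|$.
Inequalities between vectors are componentwise. The open disc of center $z$ and
radius $r$ is $B_r(z)$, and $B_r=B_r(0)$. The space $\mathbb S^2$ of symmetric
matrices carries the operator norm. Positive constants $c,C$ may change from line
to line and never depend on $\ep$. We put
\[
\cL[\phi]=-\ep^{-1}b\cdot D\phi+F(x,D\phi,D^2\phi).
\]

\section{Preliminaries and Main result}

\subsection{The Hamiltonian}

A critical point $z$ of $H$ is a \emph{saddle of order} $k=k_z\ge2$ if
\[
D^2H(z+x)=D^2P(x)+o(|x|^{k-2})\quad\text{ as }x\to0
\]
for a homogeneous polynomial $P$ of degree $k$ which changes sign and satisfies
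$DP\ne0$ in $\R^2\setminus\{0\}$. We assume throughout:
\begin{itemize}
\item[(H1)] $H\in C^2(\R^2)$ is smooth away from its critical points. The set
$\Omega$ is a bounded smooth domain, and each component of $\partial\Omega$ is a
nonconstant periodic orbit of $b$.
\item[(H2)] $H$ has finitely many critical points in $\Omega$. Each is a
nondegenerate local extremum or a saddle of some order.
\end{itemize}
Morse functions satisfy (H2) with $k_z=2$. The Hamiltonians given in polar
coordinates by $\rho^{k+1}-\rho^k\sin k\vartheta$, which are the model examples of
\cite{K2}, have a saddle of order $k$.

Near a saddle, with $\rho=|x-z|$,
\begin{equation}\label{orders}
|H-H(z)|\le C\rho^k,\qquad c\rho^{k-1}\le|DH|\le C\rho^{k-1},\qquad
|D^2H|\le C\rho^{k-2}.
\end{equation}
The set $\{P=0\}$ is a finite union of rays, alternately \emph{incoming} and
\emph{outgoing} for the field $b_P=(P_{x_2},-P_{x_1})$. By the implicit function
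theorem in polar coordinates, $\{H=H(z)\}$ consists near $z$ of one $C^1$ arc
tangent to each ray. These arcs cut a small disc into \emph{sectors}. We write
$\mathcal N_z$ for the set of unit normals to the incoming rays.

\subsection{The domain}

Collapsing each connected component of each level set of $H|_{\ol\Omega}$ to a
point gives a finite graph $\Gamma$ and a projection $\pi:\ol\Omega\to\Gamma$.
Each edge is parametrized by $h=H$. A point $h$ of an open edge represents a
periodic orbit $c(h)$, with period $T(h)=\int_{c(h)}|DH|^{-1}dl$. By the coarea
formula, $T$ is integrable on each edge. There are boundary vertices, extremal
vertices and saddle vertices.

Let $O$ be a saddle vertex, with edges $J_1,\dots,J_N$. For a function $v$ on
$\Gamma$, let $v_i(s)$ be its value at the point of $J_i$ at distance $s$ from $O$,
and let $\partial v(O)=(v_1'(0),\dots,v_N'(0))$.

The set $\Sigma=\pi^{-1}(O)$ consists of saddles and finitely many orbits joining
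them, called \emph{arcs}. We parametrize the $j$-th arc by arclength in the
direction of $b$, as $x_j(l)$ with $0<l<L_j$. At its end, this arc borders one
sector where $H>H|_\Sigma$ and one where $H<H|_\Sigma$. Let $j^+$ and $j^-$,
respectively, be the outgoing arcs bordering these sectors. The maps
$j\mapsto j^\pm$ are permutations of a finite set. Since $\Sigma$ is connected,
\begin{equation}\label{transitive}
\text{every arc is reached from every other by iterating the maps }j\mapsto j^\pm.
\end{equation}

For each arc take a strip $[0,L_j]\times\R$ with coordinates $(l,y)$, and delete
the two \emph{punctures} $(0,0)$ and $(L_j,0)$. For $\pm y>0$, identify the point
$(L_j,y)$ of strip $j$ with the point $(0,y)$ of strip $j^\pm$. This gives a
surface $S$, and we call the half-lines of identification \emph{seams}. The set
$S\cap\{y\ne0\}$ consists of $N$ half-cylinders $S_1,\dots,S_N$, where $S_i$ runs
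along the same arcs as the orbits of $J_i$ close to $\Sigma$. We put
$S(R)=S\cap\{|y|<R\}$. For $p\in\R^N$, let $\ell_p\in C(S)$ be the function equal
to $p_i|y|$ on $S_i$.

\subsection{The elliptic equation}

We say that $F$ is \emph{elliptic at $x_0$ in the direction $e$}, where $|e|=1$,
if for some $\theta>0$
\[
F(x,p,X+s\,e\otimes e)\le F(x,p,X)-\theta s
\quad\text{ for all $s\ge0$, all $p,X$, and all $x$ near $x_0$.}
\]
Our standing assumptions are the following.
\begin{itemize}
\item[(F1)] $F\in C(\ol\Omega\times\R^2\times\mathbb S^2)$ is nonincreasing in
$X$, and
\[
|F(x,p,X)-F(x,p',X')|\le\Lambda(|p-p'|+|X-X'|).
\]
\item[(F2)] The limits
$a_\pm(x,e)=\lim_{s\to\pm\infty}\big(-s^{-1}F(x,0,s\,e\otimes e)\big)$ exist,
uniformly for $x\in\ol\Omega$ and $|e|=1$.
\item[(F3)] Each nonconstant periodic orbit in $\ol\Omega$ contains a point $x$
at which $F$ is elliptic in the direction $n(x)$. At each saddle $z$, $F$ is
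elliptic in the directions of $\mathcal N_z$. At each extremum of $H$, it is
elliptic in some direction.
\item[(F4)] $g^\ep\in C(\partial\Omega)$ converges uniformly to a function $g$
which is constant on each component of $\partial\Omega$.
\end{itemize}
Every Isaacs operator with bounded equicontinuous coefficients satisfies (F1) and
(F2). Condition (F3) holds for uniformly elliptic operators. It also holds for a
Morse Hamiltonian $H=x_2^2/2+V(x_1)$ with a nonvanishing controlled noise acting
on $x_2$ alone. It excludes first-order equations.

By (F1), ellipticity is an open condition in $(x_0,e)$. The functions $a_\pm$ are
continuous, take values in $[0,\Lambda]$, and are positive where $F$ is elliptic.
Set $\beta(x,e,r)=a_+(x,e)r^+-a_-(x,e)r^-$. For every $\eta>0$ there is $C_\eta$
such that
\begin{equation}\label{recession}
|F(x,p,r\,e\otimes e+X)+\beta(x,e,r)|\le\eta|r|+C_\eta+\Lambda(|p|+|X|).
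\end{equation}

A \emph{solution} of \eqref{Pep} is a bounded function whose upper and lower
semicontinuous envelopes are a viscosity subsolution and a viscosity
supersolution, the boundary condition being taken in the viscosity sense
\cite[Section 7]{CIL}. Large constants are supersolutions and their negatives are
subsolutions, so solutions exist by Perron's method. Testing with constants shows
that all solutions satisfy $|u^\ep|\le C_0$ for small $\ep$, with $C_0$
independent of $\ep$. We do not need uniqueness.

\subsection{Main result}

On each edge we define
\[
\ol F(h,p,r)=\frac1{T(h)}\int_{c(h)}
\frac{F(x,\,pDH,\,pD^2H+r\,DH\otimes DH)}{|DH|}\,dl
\quad\text{ for }p,r\in\R.
\]

Next fix a saddle vertex $O$. On strip $j$, with $x=x_j(l)$, put
\[
\omega(l)=|DH(x)|,\qquad G(l,r)=\omega(l)\,\beta(x,n(x),r).
\]
Both functions extend continuously by zero to the seams. The \emph{layer
equation} is
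\begin{equation}\label{layer}
-W_l-G(l,W_{yy})=0\quad\text{ on }S.
\end{equation}
A \emph{subsolution} of \eqref{layer} is an upper semicontinuous function
$U:S\to[-\infty,\infty)$, not identically $-\infty$ and bounded above on each
$S(R)$, which satisfies the viscosity inequality at the points where it is finite.
Supersolutions are defined symmetrically. Nothing is imposed at the punctures.
As usual, test functions may equivalently be taken smooth, or $C^1$ in $l$ and
$C^2$ in $y$. The notion is thus invariant under $C^1$ changes of the variable $l$.

\begin{prop}\label{K}
For each $p\in\R^N$ there is exactly one number $K(p)=K_O(p)$ such that
\eqref{layer} has a subsolution $U$ and a supersolution $V$ with
\[
U\le\ell_p-K(p)|y|\le V.
\]
Moreover:
\begin{itemize}
\item[\rm(i)] $K(tp+\mu\one)=tK(p)+\mu$ for $t\ge0$ and $\mu\in\R$.
\item[\rm(ii)] If $p\le p'$ and $p\ne p'$, then $K(p)<K(p')$. With {\rm(i)}, this
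implies that $K$ is Lipschitz.
\item[\rm(iii)] If some subsolution is at most $\ell_p+C$, then $K(p)\ge0$.
\end{itemize}
\end{prop}

We also need the following result of Kamin, Peletier and V\'azquez \cite{KPV};
see \cite[Theorem 1.1]{ArT}, whose exponent is half of ours. For each $\kappa>0$
there is a unique $\alpha=\alpha(\kappa)>0$ for which
\begin{equation}\label{profile}
(f'')^+-\kappa(f'')^-+\tfrac12(\xi f'+\alpha f)=0\quad\text{ in }\R
\end{equation}
has a solution with $0<f\le Ce^{-c\xi^2}$. This solution is $C^2$, since the
equation can be solved for $f''$. The mean value theorem and Gronwall's inequality
on unit intervals show that $f'$ and $f''$ have Gaussian decay too. Integrating
\eqref{profile} gives $\alpha(\kappa)\ge1$ for $\kappa\ge1$. On the other hand,
$\alpha(\kappa)\to0$ as $\kappa\to0$ (see Section 5).

For a saddle $z$ we set
\[
\alpha_\pm(z)=\min_{e\in\mathcal N_z}\alpha\Big(\frac{a_\mp(z,e)}{a_\pm(z,e)}\Big),
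\qquad d_z=-\frac{F(z,0,0)}{\lambda},
\]
and for a saddle vertex $O$ we set
\begin{align*}
\ul d_O&=\max\{d_z\mid z\in\pi^{-1}(O)\text{ a saddle},\ \alpha_+(z)<1-4/k_z\},\\
\ol d_O&=\min\{d_z\mid z\in\pi^{-1}(O)\text{ a saddle},\ \alpha_-(z)<1-4/k_z\},
\end{align*}
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

\begin{thm}\label{main}
Assume {\rm(H1), (H2), (F1)--(F4)}, and
\begin{equation}\label{noncrit}
\alpha_\pm(z)\ne1-4/k_z\ \text{ for all saddles }z,\qquad
\ul d_O\le\ol d_O\ \text{ for all saddle vertices }O.
\end{equation}
There is a unique Lipschitz function $v:\Gamma\to\R$, of class $C^2$ in each open
edge and $C^1$ on each edge up to the saddle vertices, such that $v=g$ at the
boundary vertices,
\begin{equation}\label{ode}
\lambda v+\ol F(h,v',v'')=0\quad\text{ in each open edge,}
\end{equation}
and, at each saddle vertex $O$,
\begin{equation}\label{glue}
\ul d_O\le v(O)\le\ol d_O,\qquad
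\begin{cases}
K_O(\partial v(O))\ge0&\text{ if }v(O)>\ul d_O,\\
K_O(\partial v(O))\le0&\text{ if }v(O)<\ol d_O.
\end{cases}
\end{equation}
For any choice of solutions $u^\ep$ of \eqref{Pep}, as $\ep\to0+$,
\[
u^\ep\to v\circ\pi\quad\text{ uniformly on }\ol\Omega.
\]
\end{thm}

Since $\alpha>0$ and $\alpha(1)\ge1$, we obtain at once:

\begin{cor}\label{morse}
Assume {\rm(H1), (H2)} and {\rm(F1)--(F4)}. Suppose that each saddle $z$ satisfies
$k_z\le4$ or $a_+(z,\cdot)=a_-(z,\cdot)$; for instance, let $H$ be a Morse
function. Then the conclusion of Theorem \ref{main} holds, and \eqref{glue} reads
$K_O(\partial v(O))=0$.
\end{cor}

The second condition in \eqref{noncrit} is automatic if $\pi^{-1}(O)$ contains
only one saddle, as in \cite{K2,IK}. It is also automatic if $F$ is convex or
concave in $X$, because $a_+-a_-$ then has a fixed sign. The first condition
excludes only the threshold itself. We make no claim when \eqref{noncrit} fails.

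We will use a symmetry. Replacing $u^\ep$ by $-u^\ep$ replaces $F$ by
$-F(x,-p,-X)$. This preserves the assumptions, exchanges $a_+$ with $a_-$, and
turns $(\ul d_O,\ol d_O,K(p))$ into $(-\ol d_O,-\ul d_O,-K(-p))$.

\section{The limiting problem}

\subsection{Self-similar barriers}

\begin{lem}\label{q}
Let $0<a_\pm\le\Lambda$ be constants, $\beta(r)=a_+r^+-a_-r^-$,
$\alpha=\alpha(a_-/a_+)$, and $\gamma\in(0,1)\setminus\{\alpha\}$. There is a
function $q(\tau,h)=\tau^{-\gamma/2}f(h/\sqrt\tau)$, of class $C^2$ on
$\{\tau\ge0\}\setminus\{(0,0)\}$, such that
\begin{gather}
|\partial_\tau^i\partial_h^mq|\le C(\tau+h^2)^{-(\gamma+2i+m)/2}
\quad\text{ for }i+m\le2,\label{qder}\\
\pm\big(q_\tau-\beta(q_{hh})\big)\ge c(\tau+h^2)^{-\gamma/2-1},\label{qineq}
\end{gather}
where $\pm$ is the sign of $\alpha-\gamma$. If $\gamma<\alpha$, then
$q\ge c(\tau+h^2)^{-\gamma/2}$ and $q(0,h)=|h|^{-\gamma}$. If $\gamma>\alpha$, then
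$f\le1$, $f(0)>0$, and $f(\xi)<0$ for $|\xi|\ge\xi_0$, with some $\xi_0>0$.
\end{lem}

\begin{proof}
Rescaling \eqref{profile} gives $f_0>0$ with
$\beta(f_0'')+\frac12(\xi f_0'+\alpha f_0)=0$. Let $f_1$ be a smooth positive
function equal to $|\xi|^{-\gamma}+3\Lambda|\xi|^{-\gamma-2}$ for $|\xi|\ge1$. As
$\gamma(\gamma+1)<2$,
\[
E:=-\tfrac12(\xi f_1'+\gamma f_1)-\Lambda|f_1''|\ge\Lambda|\xi|^{-\gamma-2}
\quad\text{ for large }|\xi|.
\]
For large $M$, the function $f=Mf_0\pm f_1$ satisfies $f(0)>0$ and
\[
\pm\big(-\tfrac12(\xi f'+\gamma f)-\beta(f'')\big)
\ge\tfrac M2|\alpha-\gamma|f_0+E\ge c(1+|\xi|)^{-\gamma-2}.
\]
This is \eqref{qineq}. The other assertions follow from the form of $f_1$, the
decay of $f_0,f_0',f_0''$, and homogeneity. When $\gamma>\alpha$ we finally divide
$f$ by its maximum.
\end{proof}

\subsection{The layer equation}

Let $\theta(l)=\min\{a_+,a_-\}(x,n(x))$ at $x=x_j(l)$, and let $S^\circ$ be the
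part of the open strips where $\theta>0$. By (F3) there are $\theta_0>0$ and
$l_0\in(0,\min_jL_j/2)$ such that
\begin{equation}\label{theta}
\theta(l)\ge\theta_0\quad\text{ for }L_j-l_0\le l<L_j\text{ and all }j.
\end{equation}
For $0<R\le\infty$, let $\cE(R)$ be the set of lower semicontinuous functions
$w:S(R)\to(-\infty,\infty]$ which are bounded below on $S(R')$ for each $R'<R$ and
satisfy
\begin{equation}\label{extremal}
-w_l-\omega\big(\theta\,(w_{yy})^+-\Lambda\,(w_{yy})^-\big)\ge0
\end{equation}
in the viscosity sense.

If $U$ is a subsolution and $V$ a supersolution of \eqref{layer} in $S(R)$, then
$V$, $-U$ and $V-U$ belong to $\cE(R)$. This follows from
$G(l,r+r')-G(l,r')\ge\omega(\theta r^+-\Lambda r^-)$ and the parabolic theorem on
sums \cite[Theorem 8.3]{CIL}, after a local truncation by constants. Only $y$ is
doubled and $G$ does not depend on $y$, so continuity in $l$ suffices.

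\begin{lem}\label{minprinc}
Let $w\in\cE(R)$ and $0<R_1<R_2<R$.
\begin{itemize}
\item[\rm(i)] For $\mu\in\R$, the minimum of $w-\mu|y|$ over
$S_i\cap\{R_1\le|y|\le R_2\}$ is attained on the boundary.
\item[\rm(ii)] The infimum of $w$ over $\{|y|\le R_1\}$ is attained on the compact
set
\[
E(R_1)=\{|y|=R_1\}\cup\bigcup_j\,[l_0,L_j-l_0]\times[-R_1,R_1].
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The mean $m$ of $2\omega\theta$ around $S_i$ is positive by \eqref{theta}.
Choose a periodic $\psi(l)$ with $\psi'=m-2\omega\theta$. On $y^2+\psi(l)$ the left
side of \eqref{extremal} equals $-m$. Hence $w-\mu|y|-\eta(y^2+\psi)$ has no finite
interior minimum for $\eta>0$. Let $\eta\to0$.

(ii) On $D=\{|y|\le R_1\}\setminus E(R_1)$, measure $l$ from the nearest end of
the strip, so that $l<0$ before a seam and $l>0$ after it. Put
$t=\int_0^l\omega$. Take $q$ from Lemma \ref{q} with $a_+=\Lambda$, $a_-=\theta_0$
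and $\gamma<\alpha$, and define
\[
\Psi=q(-t,y)\ \text{ for }t\le0,\qquad
\Psi=(y^2+6\Lambda t/\gamma)^{-\gamma/2}\ \text{ for }t\ge0.
\]
This function is positive, tends to $\infty$ at the punctures, and is $C^1$ in $l$
and $C^2$ in $y$, since $\omega=0$ on the seams. It satisfies
$\Psi_t+\Lambda(\Psi_{yy})^+-\theta(\Psi_{yy})^-\le0$. For $t<0$ this is
\eqref{qineq}, and for $t>0$ it follows from $\gamma(\gamma+1)<3$. Thus the left
side of \eqref{extremal} is at most $-\eta$ on $\eta(l-\Psi)$. Consequently
$w+\eta(\Psi-l)$ has no finite minimum in $D$, and it is at least
$\min_{E(R_1)}w-\eta l_0$ there. Let $\eta\to0$.
\end{proof}

We recall the weak Harnack inequality of Krylov and Safonov for viscosity
supersolutions \cite{W,ImS}. Let $w\ge0$ be lower semicontinuous and satisfy
$w_t-c(w_{yy})^++C(w_{yy})^-\ge0$ in an open rectangle. Let $A,A'$ be compact
subrectangles, with $A'$ strictly earlier than $A$. Then
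$\|w\|_{L^\nu(A')}\le C'\inf_Aw$, where $\nu,C'>0$ do not depend on $w$. We use it
with $t=-l$.

\begin{lem}\label{liouville}
Let $w\in\cE(\infty)$ and $w\not\equiv\infty$. Then $w<\infty$ almost everywhere in
$S^\circ$. If $w$ is bounded below, then $w=\inf_Sw$ on the closure of $S^\circ$.
\end{lem}

\begin{proof}
Fix $R<\infty$, $\bs\in S(R)$ and $\bs'\in S^\circ\cap S(R)$. We claim that there
are a neighborhood $A'$ of $\bs'$ and $\nu,C>0$ such that
\begin{equation}\label{harnack}
\|w\|_{L^\nu(A')}\le Cw(\bs)\quad\text{ for all nonnegative }w\in\cE(R).
\end{equation}
By truncation it suffices to consider bounded $w$. Write $\bs_1\prec\bs_2$ if for
every neighborhood $A_2$ of $\bs_2$ there are a neighborhood $A_1$ of $\bs_1$ and
$c>0$ with $\inf_{A_1}w\ge c\inf_{A_2}w$ for all such $w$. This relation is
transitive, and it holds in two cases.

(a) The point $\bs_2=(l_2,y_0)$ is reached from $\bs_1$ by increasing $l$ at
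constant $y$ within $S$, possibly across seams. Indeed, on a thin rectangle
$|y-y_0|\le\delta$ ending at $l=l_2$, we may compare $w$ with a multiple of
$e^{\mu(l-l_2)}\cos(\pi(y-y_0)/2\delta)$. For large $\mu$, this function is a strict
subsolution of \eqref{extremal} where it is positive.

(b) Both points lie in one component of $S^\circ\cap S(R)$, and $l$ is larger at
$\bs_2$. This is the weak Harnack inequality, which even bounds the $L^\nu$ norm
near $\bs_2$.

By \eqref{theta}, a step (b) lets us choose the sign of $y$ near the end of any
strip. By \eqref{transitive}, finitely many steps lead from $\bs$ to $\bs'$, the
last one being of type (b). This proves \eqref{harnack}. Applying it to
$w-\inf_{S(R)}w$ gives the first assertion.

Now let $w$ be bounded below. Lemma \ref{minprinc}(i), with $R_1=1$, $\mu<0$,
$R_2\to\infty$ and then $\mu\to0$, gives $\inf_Sw=\inf_{|y|\le1}w$. By
Lemma \ref{minprinc}(ii), this infimum is attained. By \eqref{harnack},
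$w=\inf_Sw$ almost everywhere in $S^\circ$. Lower semicontinuity extends the
equality to the closure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{K}]
We first observe that, for a subsolution $U$ and a supersolution $V$,
\begin{equation}\label{rigid}
U\le\ell_p+C,\quad V\ge\ell_{p'}-C,\quad p\le p'\qquad\Longrightarrow\qquad p=p'.
\end{equation}
Indeed, $U$ and $V$ are finite almost everywhere in $S^\circ$ by
Lemma \ref{liouville}, so $V-U\not\equiv\infty$. As $V-U\ge\ell_{p'-p}-2C$, the same
lemma shows that $V-U$ is constant on $S^\circ$. Each $S^\circ\cap S_i$ is
unbounded, and so $p=p'$.

Fix $p$, a number $A>\max_jp_j-\min_jp_j$, and $R>2$. The continuous functions
given on $S_i$ by
\[
\max\{p_iR-A(R-|y|),\,R\min_jp_j\}\quad\text{ and }\quad
\min\{p_iR+A(R-|y|),\,R\max_jp_j\}
\]
are constant near $y=0$. They are an ordered subsolution and supersolution in
$S(R)$, and both equal $p_iR$ at $|y|=R$. Perron's method gives a function $W_R$
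between them whose envelopes $W_R^*$ and $W_{R*}$ are a subsolution and a
supersolution. Put $M_R=\sup_{|y|\le1}W_R^*$ and $m_R=\inf_{|y|\le1}W_{R*}$. By
Lemma \ref{minprinc}(i), on $S_i$,
\begin{equation}\label{WR}
m_R+\frac{p_iR-m_R}{R-1}(|y|-1)^+\le W_{R*}\le W_R^*\le
M_R+\frac{p_iR-M_R}{R-1}(|y|-1)^+.
\end{equation}
Along a sequence $R\to\infty$, we have $M_R/R\to\mu^+$ and $m_R/R\to\mu^-\le\mu^+$.
Let $U$ be the upper half-relaxed limit of $W_R^*-M_R$, and $V$ the lower
half-relaxed limit of $W_{R*}-m_R$. By Lemma \ref{minprinc}(ii), each vanishes
somewhere on $E(1)$. They are therefore a subsolution and a supersolution, and
\[
U\le\ell_{p-\mu^+\one}+C,\qquad V\ge\ell_{p-\mu^-\one}-C.
\]
By \eqref{rigid}, $\mu^+=\mu^-$. Adding constants to $U$ and $V$, we see that this
number has the property required of $K(p)$.

Uniqueness and (iii) follow from \eqref{rigid}, and (i) follows from uniqueness.
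If $p\le p'$ and $K(p)\ge K(p')$, then \eqref{rigid} gives
$p-K(p)\one=p'-K(p')\one$, whence $p'\le p$. This proves (ii).
\end{proof}

\subsection{The equations on the graph}

\begin{lem}\label{bvp}
Let $J$ be a closed subinterval of a closed edge, containing no extremal vertex.
For any prescribed end values, \eqref{ode} has a solution in $C^1(J)$ which is
$C^2$ in the interior. It lies above each upper semicontinuous viscosity
subsolution with no larger end values, and symmetrically for supersolutions. The
difference $w$ of two solutions satisfies
\begin{equation}\label{diff}
w''=\mu_1w'+\mu_0w\quad\text{ with }\mu_0,\mu_1\in L^1(J)\text{ and }\mu_0>0.
\end{equation}
\end{lem}

\begin{proof}
By (F3), each periodic orbit and each arc contains a point where $F$ is elliptic
in the direction $n$. By compactness, $T(h)\ol F(h,p,r)$ decreases in $r$ at a rate
bounded below on $J$. Hence \eqref{ode} can be written as $v''=\Phi(h,v,v')$. The
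function $\Phi$ is continuous and strictly increasing in $v$. Both
$|\Phi(h,0,0)|$ and the Lipschitz constant of $\Phi(h,\cdot,\cdot)$ are at most
$CT(h)$.

Since $T$ is integrable, this gives \eqref{diff}, and initial value problems are
well posed in $C^1(J)$. If $w=0$ and $w'=t>0$ at the left end, then
$w'\ge t\exp(-C\int_JT)$ on $J$. So the right end value is a continuous surjective
function of the initial slope, which proves existence. For the comparison, use
the solution as a test function and recall that $\lambda>0$.
\end{proof}

We call a bounded upper semicontinuous function $v:\Gamma\to\R$ a \emph{subsolution
on $\Gamma$} if the following hold.
\begin{itemize}
\item[(S1)] $v$ is a viscosity subsolution of \eqref{ode}, and $v\le g$ at the
boundary vertices.
\item[(S2)] For some $M>0$, the function $v+Ms$ is nondecreasing in $s$ near each
extremal vertex, where $s\ge0$ is the distance to that vertex.
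\item[(S3)] At each saddle vertex, $v(O)\le\ol d_O$. If $v(O)>\ul d_O$, then
$K_O(p)\ge0$ for every $p\in\R^N$ such that
\begin{equation}\label{slopes}
\limsup_{s\to0+}\frac{v_i(s)-v(O)}s\le p_i\quad\text{ for all }i.
\end{equation}
\end{itemize}
Supersolutions are defined by the symmetry of Section 2. A function $v$ as in
Theorem \ref{main} is both a subsolution and a supersolution.

\begin{lem}\label{comparison}
If $v^+$ is a subsolution and $v^-$ a supersolution on $\Gamma$, then $v^+\le v^-$.
\end{lem}

\begin{proof}
Suppose that $\Delta=\max(v^+-v^-)>0$. For small $\eta>0$, remove from $\Gamma$ the
points at distance less than $\eta$ from the extremal vertices. On each remaining
edge, let $\ol v\ge v^+$ and $\ul v\le v^-$ be the solutions of Lemma \ref{bvp} with
the end values of $v^+$ and $v^-$. The function $w=\ol v-\ul v$ is continuous, and
$\max w\ge\Delta-2M\eta\ge\Delta/2$ by (S2). By \eqref{diff} and (S1), the maximum
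is attained neither inside an edge nor at a boundary vertex.

Suppose that it is attained at a saddle vertex $O$. Then
$\ul d_O\le v^-(O)<v^+(O)\le\ol d_O$, and (S3) gives
$K(\partial\ol v(O))\ge0\ge K(\partial\ul v(O))$. Since $\partial w(O)\le0$,
Proposition \ref{K}(ii) forces $\partial w(O)=0$. But then \eqref{diff} and
$w(O)>0$ show that $w$ increases strictly away from $O$, a contradiction.

The maximum is thus attained at a cut point $s=\eta$ near an extremum $z$. There
$w'(\eta)\ge-2M$ by (S2). Near $z$, the function $s=|H-H(z)|$ satisfies $D^2s\ge cI$
and $|Ds|^2\le Cs$. By (F1) and (F3), on an interval $[\eta,s_0]$ with $s_0$ fixed,
\[
Aw''+Bw'=\lambda w\quad\text{ with }0<A\le Cs\text{ and }0\le B\le C.
\]
Put $c_1=\lambda\Delta/(8C)$ and $s_1=\min\{s_0,\Delta/(8M)\}$. Wherever
$w\ge\Delta/4$ and $w'\le c_1$, we have $w''\ge c_1/s$. A continuity argument
gives $w\ge\Delta/4$ and
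\[
w'(s)\ge\min\{c_1,\,-2M+c_1\log(s/\eta)\}\quad\text{ on }[\eta,s_1].
\]
For small $\eta$ this yields $w(s_1)>w(\eta)$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a point $\mathbf h$ of $\Gamma$, let $v^+(\mathbf h)$ and $v^-(\mathbf h)$ be the
upper and lower limits of $u^\ep(x)$ as $\ep\to0+$ and $\pi(x)\to\mathbf h$.

\begin{thm}\label{sub}
The function $v^+$ is a subsolution, and $v^-$ is a supersolution, on $\Gamma$.
\end{thm}

This implies Theorem \ref{main}. Indeed, Lemma \ref{comparison} gives
$v^+=v^-=:v$, and hence uniform convergence. The regularity of $v$ follows from
Lemma \ref{bvp} and (S2), and \eqref{glue} follows from (S3). Uniqueness is again
Lemma \ref{comparison}.

By symmetry we only need to treat $v^+$, and we replace $u^\ep$ by its upper
semicontinuous envelope. We will use repeatedly that $u^\ep-\phi$ has no local
maximum at a point of $\Omega$ where $\cL[\phi]>\lambda C_0$.

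\subsection{Edges, boundary and extrema}

\begin{lem}\label{edges}
The function $v^+$ satisfies {\rm(S1)} and {\rm(S2)}.
\end{lem}

\begin{proof}
Let $v^+-\phi$ have a strict local maximum at $h$, where $\phi\in C^2$. Assume that
$h$ lies in an open edge, or is a boundary vertex with $v^+(h)>g$. The time
average of $f=F(x,D(\phi\circ H),D^2(\phi\circ H))$ over $c(h)$ is
$\ol f=\ol F(h,\phi'(h),\phi''(h))$. Given $\eta>0$, integrate along the orbit a
smooth approximation of $f-\ol f$ with zero mean, and extend the result. This gives
a smooth $\psi$ with $|-b\cdot D\psi+f-\ol f|<\eta$ on $c(h)$. Along a sequence
$\ep\to0$, the functions $u^\ep-\phi\circ H-\ep\psi$ have local maximum points
$x_\ep$ converging to a point of $c(h)$, with $u^\ep(x_\ep)\to v^+(h)$. The
differential inequality holds at $x_\ep$, in the boundary case because
$v^+(h)>g$. Letting $\ep\to0$ and $\eta\to0$, we get $\lambda v^+(h)+\ol f\le0$.

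Suppose that $v^+>g$ at a boundary vertex, and let $s\in[0,\delta]$ be the distance
to it. Take $\phi=A(1-e^{-\mu s})$, with first $\mu$ and then $A$ large. Then
$\ol F(h,\phi',\phi'')>\lambda C_0$ on $[0,\delta]$ and $\phi(\delta)>2C_0$. A maximum
point of $v^+-\phi$ lies in $[0,\delta)$ and contradicts the preceding paragraph.
This proves (S1).

Near an extremum $z$, put $s=|H-H(z)|$. By (F1) and (F3),
\[
\cL[-Ms]\ge F(x,0,0)+M(c-\Lambda|Ds|)>\lambda C_0
\]
in a fixed neighborhood of $z$, if $M$ is large. So for all small $s_2$, the
maximum of $u^\ep+Ms$ over $\{s\le s_2\}$ is attained where $s=s_2$. This gives (S2).
\end{proof}

\subsection{Barriers near a saddle}

In this subsection $z=0$ is a saddle of order $k$, $H(0)=0$ and $\rho=|x|$. We work
in $B_r$ with $r$ small.

There is a function $\chi\in C^\infty(\R^2\setminus\{0\})$, positively homogeneous of
degree one, such that $\chi=-\rho$ near the incoming rays, $\chi=\rho$ near the
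outgoing rays, and, in $B_r$,
\begin{equation}\label{chi}
b\cdot D\chi\ge c\rho^{k-1},\qquad c\rho\le|\chi|+|H|^{1/k}\le C\rho.
\end{equation}
To see this, write $P=\rho^kP_0(\vartheta)$. Along $b_P$ we have
$\dot\vartheta=-k\rho^{k-2}P_0$, so between two consecutive rays $\vartheta$ moves
monotonically from the incoming to the outgoing one. There put
$\chi=|P|^{1/k}\chi_0(\vartheta)$, where $\chi_0'\ne0$, $\chi_0=-|P_0|^{-1/k}$ near
the incoming ray, and $\chi_0=|P_0|^{-1/k}$ near the outgoing ray. Then
$b_P\cdot D\chi>0$ away from $0$, and \eqref{chi} follows by homogeneity.

\begin{lem}\label{Y}
For $\gamma\in(0,1)$ there is a function $Y_\gamma$, smooth in $B_r\setminus\{0\}$
off the incoming arcs, with the following properties for $m=0,1,2$.
\begin{itemize}
\item[\rm(i)] $-b\cdot DY_\gamma\ge c\rho^{k-2-k\gamma}$ and
$Y_\gamma\ge c\rho^{-k\gamma}$.
\item[\rm(ii)] $|D^mY_\gamma|\le C|H|^{-\gamma}(|DH|/|H|)^m$ where $H\ne0$.
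\item[\rm(iii)] $Y_\gamma=|H|^{-\gamma}-\frac13\rho^{-k\gamma}$ in narrow cones
around the incoming rays. Outside any given cones around these rays,
$|D^mY_\gamma|\le C\rho^{-k\gamma-m}$ for small $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth $\varphi$ with $\varphi'<0$, $\varphi(t)=1-\frac13|t|^{-k\gamma}$ for
$t\le-1$, and $\varphi(t)=\frac13t^{-k\gamma}$ for $t\ge1$. Put
$Y_\gamma=|H|^{-\gamma}\varphi(t)$ with $t=\chi|H|^{-1/k}$. Near the outgoing rays
$Y_\gamma=\frac13\rho^{-k\gamma}$, and away from all rays $|H|\ge c\rho^k$. This
gives (iii). Assertion (i) follows from \eqref{chi}, $b\cdot DH=0$,
$\varphi\ge c(1+|t|)^{-k\gamma}$ and $-\varphi'\ge c(1+|t|)^{-k\gamma-1}$. Finally,
$|DH|/|H|\ge c|H|^{-1/k}\ge c/\rho$ by \eqref{orders}, so that
$|D^mt|\le C(1+|t|)(|DH|/|H|)^m$. As $|\varphi^{(m)}|\le C(1+|t|)^{-m}$, we get (ii).
\end{proof}

Fix an incoming ray, with unit vector $x^0$ and normal $e$. Let $q$ be given by
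Lemma \ref{q} for $a_\pm=a_\pm(0,e)$ and some $\gamma$. Put
\[
\tau=\frac{|DP(x^0)|}{k}\rho^k,\qquad q^\ep(x)=q(\ep\tau,H),\qquad
\Xi=\ep\rho^k+H^2,\qquad\cM=\rho^{2k-2}\,\Xi^{-\gamma/2-1}.
\]

\begin{lem}\label{cone}
There are $c,C>0$ such that, for all sufficiently small $\eta_0$, $r$ and $1/R$,
\[
\pm\cL[sq^\ep]\ge cs\cM-C\quad\text{ in }
\{|x/\rho-x^0|\le\eta_0,\ R\ep^{1/k}\le\rho\le r\}
\]
for all $s\ge0$ and $\ep>0$. The sign is that of \eqref{qineq}.
\end{lem}

\begin{proof}
The quantity $\delta=\Xi^{1/2}\rho^{-k}$ is uniformly small in this set, and
$\ep\,\Xi^{-1/2}\le\delta$. By \eqref{orders} and \eqref{qder},
\begin{align*}
|D^2q^\ep-q_{hh}\,DH\otimes DH|
&\le C\rho^{k-2}(|q_h|+\ep|q_\tau|)+C\rho^{2k-2}(\ep|q_{\tau h}|+\ep^2|q_{\tau\tau}|)\\
&\le C\delta\cM.
\end{align*}
Likewise $|Dq^\ep|\le C\delta\cM$. Also
$-\ep^{-1}b\cdot Dq^\ep=-q_\tau\,b\cdot D\tau$. As $\eta_0,r\to0$, we have
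$-b\cdot D\tau/|DH|^2\to1$ and $n\otimes n\to e\otimes e$ uniformly in the set. Hence,
by \eqref{recession}, for any fixed $\eta>0$ and small $\eta_0,r,1/R$,
\[
\big|\cL[sq^\ep]-s|DH|^2\big(q_\tau-\beta(0,e,q_{hh})\big)\big|
\le C\eta s\cM+C_\eta.
\]
Choose $\eta$ small and use \eqref{qineq}.
\end{proof}

The next two lemmas describe the two sides of the threshold.

\begin{lem}\label{inner}
Let $\alpha_+(0)>1-4/k$. For small $r$ there are nonnegative functions
$Q^\ep\in C^2(\ol B_r)$ such that, as $\ep\to0$,
\[
\inf_{B_r}\cL[Q^\ep]\to\infty,\qquad\sup_{B_r}Q^\ep\to0,
\]
and $\ep^{-1/2}Q^\ep\to0$ uniformly on $\{\rho+\ep^{-1/2}|H|\ge\eta\}$ for each
$\eta>0$.
\end{lem}

\begin{proof}
Choose $\gamma\in(0,1)$ with $1-4/k<\gamma<\alpha_+(0)$. We can then choose $\sigma$
with
\begin{equation}\label{sigma}
(1-\gamma)/2<\sigma<\min\{2/k,\,1-\gamma\}.
\end{equation}

\emph{Step 1: outside the core.} For each incoming ray, take $q^\ep$ as above and a
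cutoff $\zeta$, homogeneous of degree zero, which is supported in a narrow cone
around the ray and equals one on a smaller cone. Summing over these rays, put
\[
Z=Y_\gamma+\sum\zeta\,(q^\ep-|H|^{-\gamma}).
\]
We claim that for large $R$ and small $r$, on $\{R\ep^{1/k}\le\rho\le r\}$ and for
all $s\ge0$,
\begin{equation}\label{Z}
c\rho^{-k\gamma}\le Z\le C\,\Xi^{-\gamma/2},\qquad
\cL[sZ]\ge cs\,\ep^{-1}\rho^{k-2-k\gamma}-C.
\end{equation}
Note that $\rho^{-2-k\gamma}\le R^{-k}\ep^{-1}\rho^{k-2-k\gamma}$ there. Errors of
size $Cs\rho^{-2-k\gamma}$ can therefore be absorbed.

In the smaller cones, $Z=q^\ep-\frac13\rho^{-k\gamma}$, which is $C^2$. Here
$b\cdot D\rho^{-k\gamma}\ge c\rho^{k-2-k\gamma}$, and
$q^\ep\ge c\,\Xi^{-\gamma/2}\ge\rho^{-k\gamma}$ because $\Xi^{1/2}\rho^{-k}$ is small.
So \eqref{Z} follows from Lemma \ref{cone} and (F1).

On the rest of the support of $\zeta$ we have $|H|\ge c\rho^k$. Since
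$q(0,h)=|h|^{-\gamma}$, the difference $q^\ep-|H|^{-\gamma}$ is $|H|^{-\gamma}$ times a
$C^2$ function of $\ep\tau/H^2$ vanishing at zero. Hence, outside the smaller cones,
\[
|D^m(Z-Y_\gamma)|\le C\ep\rho^{-k}\rho^{-k\gamma-m}\quad\text{ for }m\le2.
\]
There \eqref{Z} follows from Lemma \ref{Y}(i), (iii) and (F1).

\emph{Step 2: the core.} Put $\xi=\ep^{-1/k}x$ and $\hat Z=\ep^\gamma Z$. By
\eqref{Z}, for $|\xi|\ge R$,
\begin{equation}\label{Zhat}
c|\xi|^{-k\gamma}\le\hat Z\le C|\xi|^{-k\gamma/2},\qquad
\cL[s\hat Z]\ge cs\,\ep^{-2/k}|\xi|^{k-2-k\gamma}-C.
\end{equation}
Choose $t_0>0$ and $R_1>2R$, independent of $\ep$, such that $\hat Z\ge2t_0$ for
$R\le|\xi|\le2R$ and $\hat Z<t_0$ for $|\xi|\ge R_1$. Let $\Theta$ be smooth, concave
and nondecreasing, equal to $t$ for $t\le t_0$ and constant for $t\ge2t_0$. Extend
$\Theta(\hat Z)$ by that constant to $|\xi|\le R$. By concavity and degenerate
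ellipticity, we may apply \eqref{Zhat} at each point with $s\Theta'(\hat Z)$ in
place of $s$. Thus $\cL[s\Theta(\hat Z)]\ge-C$ throughout $B_r$.

Fix $e\in\mathcal N_0$. Take $0\le\psi\in C_c^\infty(B_{2R_1})$ which equals a
constant minus $\exp(\mu\,e\cdot\xi)$ on $\ol B_{R_1}$, and put
\[
Q^\ep=\ep^\sigma\big(\Theta(\hat Z)+\eta_1\psi(\xi)\big).
\]
For $|\xi|\le R_1$ we have $|b|\le C\ep^{1-1/k}$. So by (F3), the second term
increases $\cL$ there by at least
\[
\eta_1\ep^{\sigma-2/k}\exp(\mu\,e\cdot\xi)\,(c\mu^2-C\mu).
\]
Fix $\mu$ so large that the last factor is positive. For $R_1\le|\xi|\le2R_1$, the
second term changes $\cL$ by at most $C\eta_1\ep^{\sigma-2/k}$, which \eqref{Zhat}
absorbs for small $\eta_1>0$. As $|\xi|\le r\ep^{-1/k}$, we obtain
\[
\cL[Q^\ep]\ge c\,\ep^{\sigma-2/k}(1+|\xi|)^{k-2-k\gamma}-C
\ge c\min\{\ep^{\sigma-2/k},\ep^{\sigma+\gamma-1}\}-C.
\]
Moreover $Q^\ep\le C\ep^\sigma\min\{1,\ep^\gamma\Xi^{-\gamma/2}\}$, and so
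\[
\ep^{-1/2}Q^\ep\le C\ep^{\sigma-(1-\gamma)/2}(\rho^k+H^2/\ep)^{-\gamma/2}.
\]
All assertions now follow from \eqref{sigma}.
\end{proof}

\begin{lem}\label{trap}
Let $\alpha_+(0)<1-4/k$. Along a sequence $\ep\to0$, let $w^\ep$ be lower
semicontinuous supersolutions of the equation in \eqref{Pep} with
$|w^\ep|\le C_0$. Suppose that
\[
w^\ep\ge m_\ep\ \text{ on }\ol B_r\cap\{|H|\le\sqrt\ep\},\qquad
m_\ep\to m<d_0=-F(0,0,0)/\lambda.
\]
Then there are an incoming arc and $c>0$ with the following property. If
$x\ne0$ lies on that arc close enough to its end $0$, $x_\ep\to x$, and
$H(x_\ep)^2\le c\,\ep|x|^k$, then $\ep^{-1/2}(w^\ep(x_\ep)-m_\ep)\to\infty$.
\end{lem}

\begin{proof}
Take a ray realizing $\alpha_+(0)$ and a number $\gamma\in(\alpha_+(0),1-4/k)$. Let
$q,f,\xi_0$ be as in Lemma \ref{q}. Fix $\eta_0$ and decrease $r$ so that
Lemma \ref{cone} applies. We will choose a large $A$, and then a large $R$. Put
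$\rho_\ep=R\ep^{1/k}$.

\emph{Step 1: a gain near the saddle.} Let $3\eta=\lambda(d_0-m)$. The forward orbit
of $b_P$ through $x^0$ is injective and exists for all time, so it has flow boxes
of any length. In such a box, a product of functions of the two coordinates gives
$0\le\psi\in C_c^\infty(\R^2)$ with $\psi\ge A$ near $x^0$ and
$-b_P\cdot D\psi\le\eta$. The function $\Psi=\ep\rho_\ep^{2-k}\psi(x/\rho_\ep)$ tends
to zero uniformly, and its support lies in $B_r\cap\{|H|<\sqrt\ep\}$ for small
$\ep$. On the support,
\[
\lambda(m_\ep+\Psi)+\cL[\Psi]\le-3\eta+\eta+\Lambda R^{-k}\|D^2\psi\|_\infty+o(1)<0
\]
if $R$ is large in terms of $A$. Hence $w^\ep-m_\ep-\Psi$ has no negative minimum
there. For some $\eta_1>0$ depending on $A$ but not on $R$, we conclude that
\begin{equation}\label{gain}
w^\ep\ge m_\ep+A\ep\rho_\ep^{2-k}\quad\text{ where }|x/\rho_\ep-x^0|\le\eta_1.
\end{equation}

\emph{Step 2: propagation against the flow.} Let
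\[
D=\{|x/\rho-x^0|<\eta_0,\ \rho_\ep<\rho<r,\ |H|<\xi_0\sqrt{\ep\tau}\}.
\]
On $\ol D$ we have $|H|\le CR^{-k/2}\rho^k$. So for small $r$, large $R$ and small
$\ep$, the set $\ol D$ lies in $\{|H|\le\sqrt\ep\}$, it does not meet the sides of
the cone, and \eqref{gain} applies on its end $\rho=\rho_\ep$. Regard $\tau$ as a
function of $\rho$, and put
\[
s=A\ep\rho_\ep^{2-k}\big(\ep\tau(\rho_\ep)\big)^{\gamma/2},\qquad
\phi=m_\ep+s\big(q^\ep-(\ep\tau(r))^{-\gamma/2}\big).
\]
Then $\phi\le w^\ep$ on $\partial D$. Indeed, on $\rho=\rho_\ep$ this follows from
\eqref{gain} and $f\le1$, and elsewhere on $\partial D$ we have $\phi\le m_\ep$. In
$D$ we have $\Xi\le C\ep\rho^k$, and therefore
\[
s\cM\ge cA(\rho/\rho_\ep)^{k-2-k\gamma/2}\ge cA,
\]
with $c$ independent of $A$ and $R$. By Lemma \ref{cone}, we can fix $A$ so that
$\cL[\phi]<-\lambda C_0$ in $D$. It follows that $w^\ep\ge\phi$ in $D$, that is,
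\[
w^\ep-m_\ep\ge c\,\ep^{2/k+\gamma/2}
\Big(\rho^{-k\gamma/2}f\big(H/\sqrt{\ep\tau}\big)-r^{-k\gamma/2}\Big).
\]
Since $f(0)>0$ and $2/k+\gamma/2<1/2$, the lemma follows.
\end{proof}

\subsection{The saddle vertices}

Fix a saddle vertex $O$, and normalize $H=0$ on $\Sigma=\pi^{-1}(O)$. For small
$\delta>0$, let $\Omega(\delta)$ be the component of $\{|H|\le\delta\}$ containing
$\Sigma$. Below, the index $i$ refers to the edge $J_i$ containing $\pi(x)$.

\begin{lem}\label{outer}
Let $p\in\R^N$. There are $\gamma\in(0,1)$, $R\ge1$, $M,\delta>0$ and functions
$\Phi^\ep$ on $\Omega(\delta)\cap\{|H|\ge R\sqrt\ep\}$ such that, with
$\phi_i(s)=p_is-Ms^{2-\gamma}$,
\[
\cL[\Phi^\ep]>\lambda C_0\quad\text{ and }\quad
|\Phi^\ep-\phi_i(|H|)|\le C\sqrt\ep.
\]
\end{lem}

\begin{proof}
Take $\gamma\in(0,1)$ with $\gamma\ge1-2/k_z$ for all saddles $z\in\Sigma$. By (F3),
on each arc we can center a small closed disc, free of critical points, on which
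$F$ is elliptic in the direction $n$. Let $D$ be the union of these discs. Extend
the functions $\chi$ of \eqref{chi} from both ends of each arc, with positive
derivative along the arc outside $D$, and join the two pieces inside $D$. After a
further extension to a neighborhood of $\Sigma$, we have $b\cdot D\chi\ge c|DH|$
outside $D$.

Let $\zeta_z$ be cutoffs equal to one near the saddles, with small supports, and
let $Y_{\gamma,z}$ be given by Lemma \ref{Y} at $z$. Put
$Y=\sum_z\zeta_zY_{\gamma,z}-A|H|^{-\gamma}\chi$. For large $A$, the last term
absorbs the derivatives of the cutoffs, and
\[
-b\cdot DY\ge c\,(1+|H|^{-\gamma}|DH|)\ \text{ outside }D,\qquad
|b\cdot DY|\le C|H|^{-\gamma}\ \text{ in }D.
\]
Also $Y$ satisfies the bounds of Lemma \ref{Y}(ii). Hence, for $|H|\ge R\sqrt\ep$,
\[
\ep|Y|\le C\sqrt\ep,\qquad\ep(|DY|+|D^2Y|)\le CR^{-2}|H|^{-\gamma}|DH|^2.
\]
Put $\Phi^\ep=\phi_i(|H|)+\ep M_1Y$. As long as $|\phi_i'|\le|p_i|+1$, (F1) gives
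\[
\cL[\Phi^\ep]\ge M_1\big(-b\cdot DY-CR^{-2}|H|^{-\gamma}|DH|^2\big)
+F(x,0,\phi_i''DH\otimes DH)-C.
\]
Fix $R$ large. Since $\phi_i''<0$, the right side is at least $cM_1-C$ outside $D$.
In $D$ it is at least $(cM-CM_1)|H|^{-\gamma}-C$. Choose $M_1$ large, then $M$ large,
and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
By Lemma \ref{edges}, it remains to prove (S3). Put $m=v^+(O)$. If $m\le\ul d_O$,
then (S3) holds by \eqref{noncrit}. So let $m>\ul d_O$. By Lemmas \ref{edges} and
\ref{bvp}, some $p\in\R^N$ satisfies \eqref{slopes} for $v^+$. Fix any such $p$. As
$K$ is continuous, we may assume that the inequalities in \eqref{slopes} are strict.

\emph{Step 1: normalization.} Apply Lemma \ref{outer}. After decreasing $\delta$,
there is $\eta>0$ with $v_i^+(\delta)<m+\phi_i(\delta)-2\eta$ for all $i$. Call a
saddle $z\in\Sigma$ \emph{low} if $d_z<m$. For small $r$ and $\eta$, we have
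$-F(x,0,0)/\lambda\le m-\eta$ on $B_r(z)$ for each low saddle. Every other saddle
has $d_z>\ul d_O$, and hence $\alpha_+(z)>1-4/k_z$ by \eqref{noncrit}. Let $Q^\ep$ be
the function of Lemma \ref{inner} in the discs $B_r(z)$ around these other saddles,
and zero elsewhere. Put
\[
E_\ep=\Omega(R\sqrt\ep)\setminus\bigcup_z\big(B_r(z)\cap\{|H|<R\sqrt\ep\}\big),
\qquad m_\ep=\max_{E_\ep}u^\ep.
\]

The boundary of $B_r(z)\cap\{|H|<R\sqrt\ep\}$ lies in $E_\ep$. In this set we compare
$u^\ep$ with a constant if $z$ is low, and with $m_\ep+Q^\ep$ otherwise. In
$\{R\sqrt\ep\le|H|\le\delta\}$ we use $\Phi^\ep$. For small $\ep$ we obtain
\begin{equation}\label{upper}
u^\ep\le\max\{m_\ep,m-\eta\}+p_i|H|+C\sqrt\ep+Q^\ep\quad\text{ in }\Omega(\delta).
\end{equation}
Since $Q^\ep\to0$ uniformly, \eqref{upper} and the definition of $m$ give
$\limsup m_\ep=m$. From now on, $\ep$ runs through a sequence along which
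$m_\ep\to m$. The maximum in \eqref{upper} is then $m_\ep$.

\emph{Step 2: blow-up.} Let $\bs=(l,y)$ be a point of strip $j$. Write
$x_\ep\leadsto\bs$ if $x_\ep\to x_j(l)$ and $H(x_\ep)/\sqrt\ep\to y$. When $\bs$ is on
a seam, so that $x_j(l)$ is a saddle, we also require that $x_\ep$ lie in the sector
corresponding to that seam. Define
\[
U(\bs)=\sup\Big\{\limsup\frac{u^\ep(x_\ep)-m_\ep}{\sqrt\ep}\ \Big|\
x_\ep\leadsto\bs\text{ along a subsequence}\Big\}.
\]
By \eqref{upper} and Lemma \ref{inner}, $U\le\ell_p+C$. Every sequence
$x_\ep\in E_\ep$ has a subsequence with $x_\ep\leadsto\bs$ for some $\bs\in S$. Taking
maximum points, we see that $U\not\equiv-\infty$.

Locally, $U$ is the usual upper half-relaxed limit with respect to the maps
$x\mapsto(l(x),H(x)/\sqrt\ep)$. In an open strip, $l(x)$ is the arclength parameter
of the nearest point of the arc. Near a seam we take $l(x)=\chi(x-z)$ in the
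sector. On the two arcs bounding the sector, this is a $C^1$ change of the
arclength parameter. In particular $U$ is upper semicontinuous.

Let $\varphi$ be smooth in these coordinates, and let $U-\varphi$ have a finite strict
local maximum at $\bs$. Along a subsequence, $u^\ep-\Psi$ has local maximum points
$x_\ep\leadsto\bs$, where $\Psi=\sqrt\ep\,\varphi(l(x),H/\sqrt\ep)$. If $\bs$ is on a
seam, then $y\ne0$, and so $\sqrt\ep\le C\rho^k$ at $x_\ep$, with $\rho=|x_\ep-z|$. In
either case
\[
D\Psi=O(1),\qquad D^2\Psi=\ep^{-1/2}\varphi_{yy}\,DH\otimes DH+O(1).
\]
By \eqref{recession}, for every $\eta'>0$ we have at $x_\ep$
\[
-\varphi_l\,b\cdot Dl-|DH|^2\beta(x,n,\varphi_{yy})
\le\eta'|DH|^2|\varphi_{yy}|+C_{\eta'}\sqrt\ep.
\]
Divide by $b\cdot Dl$. In an open strip, $b\cdot Dl\to\omega>0$. On a seam,
$b\cdot Dl\ge c\rho^{k-1}$ by \eqref{chi}, so both $|DH|^2/(b\cdot Dl)$ and
$\sqrt\ep/(b\cdot Dl)$ tend to zero. In both cases we obtain
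$-\varphi_l-G(l,\varphi_{yy})\le0$ at $\bs$. Thus $U$ is a subsolution of
\eqref{layer}, and Proposition \ref{K}(iii) gives $K(p)\ge0$.

\emph{Step 3: the obstacle.} Suppose that $m>\ol d_O$. Then some low saddle $z$ has
$\alpha_-(z)<1-4/k_z$. By \eqref{upper}, $u^\ep\le m_\ep+C\sqrt\ep$ on
$\ol B_r(z)\cap\{|H|\le\sqrt\ep\}$. Apply Lemma \ref{trap} to $-u^\ep$ and the operator
$-F(x,-p,-X)$. In view of \eqref{theta}, we find that $U=-\infty$ on a nonempty open
subset of $S^\circ$. This contradicts Lemma \ref{liouville}. Hence $m\le\ol d_O$, and
(S3) is proved.
\end{proof}

\section{The vertex condition for the limiting problem}

Fix a saddle vertex. In this section $a_\pm$ stands for $a_\pm(x,n(x))$ on the arcs.
Let $\varsigma_i=\pm1$ be the sign of $y$ on $S_i$. Adding $ty$ preserves subsolutions
and supersolutions of \eqref{layer}, and therefore
\begin{equation}\label{shift}
K(p+t\varsigma)=K(p)\quad\text{ for all }t\in\R.
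\end{equation}
We first recover the Freidlin--Wentzell law.

\begin{thm}\label{linear}
Suppose that $a_+=a_-=a$ on all arcs. Let $A_i$ be the integral of $a|DH|\,dl$ over
the arcs along which $S_i$ runs. Then
\[
K(p)=\frac{\sum_iA_ip_i}{\sum_iA_i}.
\]
\end{thm}

\begin{proof}
The bounded function $W_R^*$ from the proof of Proposition \ref{K} satisfies
$-W_l-\omega aW_{yy}\le0$ in the sense of distributions. Indeed, let $W$ be its local
sup-convolution with penalty $|y-y'|^2/2\delta+|l-l'|^2/2\delta'$. Then $W$ is
semiconvex and $W_{yy}\ge-1/\delta$. Hence $-W_l-(\omega a+\eta)W_{yy}\le2\eta/\delta$
almost everywhere, and so in distributions, where $\eta\to0+$ as $\delta'\to0$. Let
$\delta'\to0$ and then $\delta\to0$.

Let $0\le\varphi\in C_c^\infty(-1,1)$ be even, with $\varphi(0)=1$. We may test the
inequality with $\varphi(y/R)$. Indeed, with $t$ as in Lemma \ref{minprinc}, a cutoff
at the punctures in the variables $(t/\delta^2,y/\delta)$ produces an error
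$O(\delta)$. Thus
\[
\iint_{S(R)}\omega a\,W_R^*\,\varphi''(y/R)\,dl\,dy\ge0.
\]
By \eqref{WR}, $R^{-1}W_R^*(l,Ry)\to K(p)+(p_i-K(p))|y|$ uniformly along the sequence
chosen there. Since $\int_0^1\varphi''=0$ and $\int_0^1s\varphi''=1$, we get
$\sum_iA_i(p_i-K(p))\ge0$. The function $W_{R*}$ gives the opposite inequality.
\end{proof}

The next theorem applies to $F(X)=-\sup\{\tr AX\mid\kappa I\le A\le I\}$ with
$0<\kappa<1$, and by symmetry to the other Pucci operator.

\begin{thm}\label{nonlinear}
Suppose that $a_+>a_->0$ on all arcs. Then $K(p)+K(-p)>0$ unless $p$ is a linear
combination of $\one$ and $\varsigma$. In particular, if $N\ge3$, the set $\{K=0\}$ is
not a hyperplane.
\end{thm}

\begin{proof}
By Proposition \ref{K}(i) we may assume that $K(-p)=0$. Take a supersolution
$\tilde V\ge-\ell_p$. Here $G(l,r)=\omega\max\{a_+r,a_-r\}$, so $-\tilde V$ is a
subsolution of
\[
-W_l-\omega\min\{a_+W_{yy},a_-W_{yy}\}=0,
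\]
and hence of \eqref{layer}. By Proposition \ref{K}(iii), $K(p)\ge0$.

Suppose that $K(p)=0$, and take a supersolution $V\ge\ell_p$. As $S^\circ$ is dense,
Lemma \ref{liouville} shows that $V+\tilde V$ is a finite constant. So $V$ is
continuous, $V-\ell_p$ is bounded, and $V$ is a viscosity solution of both equations
$-V_l-\omega a_\pm V_{yy}=0$. In an open strip, each of them is the heat equation
after a $C^1$ change of time. Thus $V$ is a classical solution of both, and
$V_{yy}=V_l=0$. By continuity and \eqref{transitive}, $V=ty+t'$ on all of $S$ for
some constants $t,t'$. Therefore $p=t\varsigma$.
\end{proof}

\begin{exam}
For a double well, let $J_1,J_2$ be the wells and $J_3$ the outer edge, so that
$\varsigma=(-1,-1,1)$. Put $\mu_+=2K(1,0,0)$ and $\mu_-=-2K(-1,0,0)$. By
Proposition \ref{K}(i) and \eqref{shift},
\[
2K(p)=p_3+p_2+\mu_+(p_1-p_2)^+-\mu_-(p_1-p_2)^-.
\]
Strict monotonicity gives $0<\mu_\pm<1$. In the situation of
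Theorem \ref{nonlinear} we have $\mu_-<\mu_+$, and the gluing condition is
\[
v_3'(0)+\max_{\mu_-\le\mu\le\mu_+}\big\{\mu\,v_1'(0)+(1-\mu)\,v_2'(0)\big\}=0.
\]
Control of the noise thus becomes, in the limit, control of the relative weights
of the two wells.
\end{exam}

Finally we show that obstacles do occur. We first check that $\alpha(\kappa)\to0$ as
$\kappa\to0$. Given $\gamma\in(0,1)$, put $\delta=\gamma/16$. Take
$\phi\in C^2([-1,1])$ with $|\phi'|\le2$, $\phi=(1-|\xi|)^2$ for $|\xi|\ge\delta$, and
$\phi\ge1/4$ for $|\xi|\le\delta$. The expression
\[
(\phi'')^+-\kappa(\phi'')^-+\tfrac12(\xi\phi'+\gamma\phi)
\]
is at least $1$ for $|\xi|\ge\delta$, and at least $\gamma/16-\kappa\|\phi''\|_\infty$
for $|\xi|\le\delta$. It is therefore positive for small $\kappa$. A multiple of the
solution of \eqref{profile} touches $\phi$ from above at an interior point, and this
forces $\alpha(\kappa)<\gamma$.

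\begin{exam}
Let $H=\rho^{k+1}-\rho^k\sin k\vartheta$, $\Omega=\{H<1\}$, $0<\kappa\le1$, and
\[
\lambda u^\ep-\ep^{-1}b\cdot Du^\ep-\max\{\Delta u^\ep,\kappa\Delta u^\ep\}=1
\ \text{ in }\Omega,\qquad u^\ep=0\ \text{ on }\partial\Omega.
\]
This is the equation for the largest expected discounted exit time, when the
diffusivity can be chosen in $[\kappa,1]$. Here $u^\ep\le1/\lambda=d_0$,
$\alpha_+(0)=\alpha(\kappa)$ and $\alpha_-(0)\ge1$.

If $\alpha(\kappa)>1-4/k$, then $v(O)<1/\lambda$. Otherwise $\partial v(O)\le0$ and
$K(\partial v(O))=0$ would give $\partial v(O)=0$. Then $v\equiv1/\lambda$ on the
outer edge, against the boundary condition.

If $\alpha(\kappa)<1-4/k$, which holds for every $k\ge5$ once $\kappa$ is small, then
$u^\ep\to1/\lambda$ on $\{H=0\}$, for every $\lambda>0$. This is the value of never
leaving $\Omega$. In contrast, for a constant diffusivity the expected exit time is
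bounded uniformly over incompressible drifts tangent to the boundary \cite{INRZ}.
\end{exam}

\end{document}
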